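\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\begin{document}

\title{Acyclic fillings of surgeries on genus one knots, without diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Fickle, Etnyre and Tosun showed that if a genus one Seifert surface for a knot $K$ carries a non-separating slice curve of framing $s$, then $\frac{1}{s\pm1}$ surgery on $K$ bounds an acyclic $4$--manifold. We give a short proof in which one boundary twist and one tube replace the sequence of Kirby diagrams. We also give a short, separate proof of their result that $L(p,q)\#L(p,p-q)$ has no symplectic filling by a rational homology ball.
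\end{abstract}

\maketitle

\section{Introduction}

Every integral homology $3$--sphere embeds topologically in $\R^4$ \cite{Freedman}, but there is no known characterization of those that embed smoothly. A smoothly embedded homology sphere cuts off an acyclic $4$--manifold, that is, a compact manifold with trivial reduced homology. So one first wants to know which homology spheres bound such manifolds, and then whether they can do so symplectically. In this note we simplify the proofs of a construction and an obstruction, both from a paper of Etnyre and Tosun \cite{ET}. From now on all manifolds are smooth and oriented.

\subsection{Smooth embeddings}

The basic examples of homology spheres bounding acyclic manifolds are the $\frac1n$ surgeries on slice knots \cite{Gordon}. Casson and Harer \cite{CH} found infinite families among the Brieskorn spheres. Fickle \cite{Fickle} found that for a genus one knot, an unknotted curve on the Seifert surface is enough to make two particular surgeries bound contractible manifolds. Our main purpose is to reprove the following generalization of his construction.

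\begin{theorem}[Etnyre--Tosun {\cite[Theorem~1]{ET}}]\label{main1}
Let $R$ be $\Z$ or $\Q$, and let $W$ be a compact $4$--manifold with $\widetilde H_*(W;R)=0$. Let $F\subset\partial W$ be a genus one Seifert surface for a knot $K$. Suppose that a simple closed curve $b\subset F$, primitive in $H_1(F)$, bounds a smooth properly embedded disk $D\subset W$, and that the framing of $b$ given by $F$ is $s$ relative to the one given by $D$. Then for $n=s+1$ and for $n=s-1$, the result of $\frac1n$ surgery on $K$ bounds a compact $4$--manifold $Z$ with $\widetilde H_*(Z;R)=0$.
\end{theorem}

The proof in \cite{ET}, which follows Fickle's and is the only one we know of, is three-dimensional. A sequence of handle slides, isotopies and cancellations shows that a certain auxiliary surgery turns the given manifold into $0$ surgery on $b$. We work in dimension four, and never need to identify a $3$--manifold. Adding two $2$--handles to $W$ gives a filling of the $\frac1n$ surgery which contains a torus of square $0$ and a dual sphere of square $-n$. The disk $D$ would compress the torus, except that its framing is off by $s$. A boundary twist followed by a tube into the dual sphere changes this error to
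\[
s\pm1-n.
\]
When this vanishes the torus compresses to a sphere of square $0$, and surgery on that sphere gives $Z$.

\begin{remark}
The individual moves are classical. Boundary twisting is described in \cite[Section~1.3]{FQ}, and its use to correct framings before compressing a surface goes back at least to Freedman and Kirby \cite{FK}. Tubing into a dual sphere is Norman's trick \cite{Norman}. We start from the same two-component link as \cite{ET}, and the first handle slide there plays a role similar to that of our tube. When $K$ is itself slice, the torus can be replaced by a sphere from the outset; see \cite{Ue} for a recent account of that case. What we add is the observation that these moves suffice to prove Theorem~\ref{main1}.
\end{remark}

\begin{example}
The genus one Seifert surface of the right-handed trefoil contains non-separating unknots with framings $-1$ and $-3$ \cite{DKSTT}. Taking $n=-2$ and $n=-4$ recovers the fact that $\Sigma(2,3,13)$ and $\Sigma(2,3,25)$ bound acyclic manifolds. We make no progress on the conjecture of Fintushel and Stern, recorded in \cite{Fickle}, that one may take $n=k(s\pm1)$ for every $k\geq0$.
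\end{example}

\subsection{Symplectic embeddings}

For odd $p$, the manifold $L(p,q)\#L(p,p-q)$ embeds smoothly in $\C^2$, where it bounds a rational homology ball. The next result shows that this ball is never a symplectically convex domain.

\begin{theorem}[Etnyre--Tosun {\cite[Theorem~9]{ET}}]\label{main2}
Let $0<q<p$ be coprime. A rational homology ball cannot be a symplectic filling, even a weak one, of any contact structure on $L(p,q)\#L(p,p-q)$.
\end{theorem}

The original proof decomposes the filling, using theorems of Wendl, Eliashberg and Menke, and then applies Lisca's classification of fillings of lens spaces. We use no structure theory of fillings, only an estimate for Gompf's invariant $\theta$. Obstructing rational ball fillings by lower bounds on $\theta$ is the method of Etnyre, Ozbagci and Tosun \cite{EOT}, who apply it to lens spaces among other manifolds; see also \cite{BO}. For this connected sum a very rough bound is enough. The proofs of Theorems~\ref{main1} and~\ref{main2} are independent of each other.

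%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding acyclic manifolds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $T$ be a closed oriented surface in a $4$--manifold and $b\subset T$ a simple closed curve. A \emph{cap} for $b$ is an embedded disk $C$ with $\partial C=b$, which is not tangent to $T$ along $b$ and whose interior is transverse to $T$. The direction normal to $b$ in $T$ gives a section of the normal bundle of $C$ over $\partial C$. We write $e(C)$ for the signed number of zeros of a generic extension of this section over $C$. Equivalently, $e(C)$ is the intersection number of $C$ with a push-off whose boundary lies on $T$.

We recall the standard boundary twist \cite[Section~1.3]{FQ}, with a formula for completeness.

\begin{lemma}\label{twist}
Let $D$ be a cap whose interior misses $T$. For either choice of sign, $D$ can be changed in an arbitrarily small neighborhood of $b$ to a cap $C$ with $e(C)=e(D)\pm1$ whose interior meets $T$ exactly once.
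\end{lemma}

\begin{proof}
Take coordinates $(t,u,z)\in S^1\times\R\times\C$ near $b$ in which $T=\{z=0\}$ and $D=\{(t,0,r):r\geq0\}$. Let $\rho(r)$ increase from $0$ near $r=0$ to $1$ for $r\geq1$, with $\rho'>0$ where $\rho=\frac12$. Let $f(r)$ equal $r$ for $r\leq1$ and $0$ for $r\geq2$. For $\delta=\pm1$, replace $(t,0,r)$ by
\[
\bigl(t,f(r),z(t,r)\bigr),\qquad z(t,r)=r\bigl((1-\rho(r))e^{i\delta t}+\rho(r)\bigr).
\]
The new disk $C$ is embedded, since $u=r$ and $|z|\leq1$ for $r\leq1$, while $z=r$ for $r\geq 1$. Its interior meets $T$ only where $t=\pi$ and $\rho=\frac12$, and does so transversely. To compute $e(C)$, use the section given by $\partial_u$, extended over the rest of the disk as for $D$. This section is nonzero for $1\leq r\leq2$. For $r\leq1$ the disk is a graph over the $(t,u)$--annulus, and the section is $-\partial z/\partial r$. This has winding number $\delta$ on $r=0$ and winding number $0$ on $r=1$. So the two choices of $\delta$ give the two values $e(D)\pm1$.
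\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $Y=\partial W$, which is connected by duality, and let $M$ be the result of $\frac1n$ surgery on $K$. Let $\Delta\subset Y$ be a small disk meeting $K$ transversely once, with boundary the meridian $\mu$. Add a collar $Y\times[0,2]$ to $W$ along $Y\times\{0\}$, and attach $2$--handles along $K\times\{2\}$ and $\mu\times\{2\}$ with framings $0$ and $-n$. The resulting manifold $X$ has $H_1(X;R)=0$ and $\chi(X)=3$, and $\partial X=M$ by a slam dunk \cite[Section~5.3]{GS}. After rounding corners, $X$ contains a torus and a sphere,
\begin{align*}
T&=(F\times\{0\})\cup(K\times[0,2])\cup(\text{core of the handle on }K),\\
S&=(\Delta\times\{1\})\cup(\mu\times[1,2])\cup(\text{core of the handle on }\mu).
\end{align*}
They meet transversely in the single point $(K\cap\Delta)\times\{1\}$, and the framings give $T\cdot T=0$ and $S\cdot S=-n$. The disk $D\subset W$ is a cap for $b\subset T$ with $e(D)=s$. It misses $S$, and its interior misses $T$. Since $b$ is primitive, it does not separate $T$.

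\smallskip
We first replace $T$ by a sphere. As $n=s\pm1$, Lemma~\ref{twist} gives a cap $C$, still disjoint from $S$, with $e(C)=n$ and with one interior point on $T$. Join this point to the point $T\cap S$ by an embedded arc in $T\setminus b$. Delete small disks about the two ends of the arc from $C$ and $S$, and connect what remains by the normal circle bundle of $T$ over the arc. The result is an embedded cap $C'=C\#S$ whose interior misses $T$. Because $C$ and $S$ are disjoint, self-intersection numbers add:
\[
e(C')=e(C)+S\cdot S=n-n=0.
\]
Hence the direction normal to $b$ in $T$ extends to a nowhere zero normal field on $C'$. This field thickens $C'$ to an embedded $C'\times[-1,1]$ that meets $T$ exactly in the annulus $b\times[-1,1]$. Replacing the annulus by the disks $C'\times\{\pm1\}$ turns $T$ into an embedded sphere $\Sigma$ homologous to $T$. In particular
\[
\Sigma\cdot\Sigma=0\qquad\text{and}\qquad\Sigma\cdot S=\pm1.
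\]

\smallskip
We now surger $\Sigma$. It has a neighborhood $S^2\times B^2$; let $E$ be the closure of the complement, and put $Z=E\cup(B^3\times S^1)$. Then $\partial Z=M$ and $\chi(Z)=\chi(X)-2=1$. All homology below has coefficients in $R$. In the exact sequence
\[
H_2(X)\longrightarrow H_2(X,E)\cong R\longrightarrow H_1(E)\longrightarrow H_1(X)=0
\]
the first map is intersection with $\Sigma$, which is onto because $\Sigma\cdot S=\pm1$. So $H_1(E)=0$. Since $Z$ is obtained from $E$ by adding a $3$--handle and a $4$--handle, $H_1(Z)=0$, and since $M$ is connected, $H_1(Z,M)=0$. Duality and universal coefficients now show that $H_3(Z)\cong H^1(Z,M)$ vanishes and that $H_2(Z)\cong H^2(Z,M)$ is free. Finally $H_4(Z)=0$, so $\chi(Z)=1$ forces $H_2(Z)=0$.
\end{proof}

\begin{remark}
The argument also applies in higher genus. Suppose that $F$ has genus $g$ and carries $g$ disjoint, homologically independent curves that bound disjoint disks in $W$, with framings $s,0,\dots,0$. Compressing $T$ along the last $g-1$ disks gives a torus, and the rest of the proof is unchanged.
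\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stein fillings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use three standard facts from contact topology.
\begin{enumerate}
\item A weakly fillable contact structure is tight \cite{Eliashberg}, and a tight structure on a connected sum is a connected sum of tight structures \cite{Colin}.
\item Write $p/q=[a_1,\dots,a_k]=a_1-1/[a_2,\dots,a_k]$ with all $a_i\geq2$. Every tight structure on $L(p,q)$ is obtained by Legendrian surgery on a chain of unknots with smooth framings $-a_i$ and rotation numbers $|r_i|\leq a_i-2$ \cite{Giroux,Honda}. The first Chern class of the resulting Stein domain takes the value $r_i$ on the $i$th handle \cite[Proposition~2.3]{Gompf}.
\item If $V$ is a compact almost complex $4$--manifold whose boundary is a rational homology sphere with field of complex tangencies $\xi$, then
\[
\theta(\xi)=c_1^2(V)-2\chi(V)-3\sigma(V)
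\]
depends only on $(\partial V,\xi)$ \cite[Section~4]{Gompf}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose a rational homology ball fills a contact structure $\xi$ on $L(p,q)\#L(p,p-q)$. Choosing a compatible almost complex structure that preserves $\xi$, we get $\theta(\xi)=-2$. We will show that in fact $\theta(\xi)\geq0$.

Write $p/q=[a_1,\dots,a_k]$ and $p/(p-q)=[a_{k+1},\dots,a_m]$, and set $d_i=a_i-2\geq0$. Riemenschneider's point rule \cite{Riemenschneider} gives
\begin{equation}\label{point}
d_1+\dots+d_m=m-2.
\end{equation}
Indeed, this is clear for $p=2$. Otherwise we may assume $p>2q$ by symmetry. The two expansions then come from those of $(p-q)/q$ and $(p-q)/(p-2q)$ by raising the first entry of the former by one and putting a $2$ in front of the latter. Both sides of \eqref{point} go up by one, so the identity follows by induction.

By (1) and (2), $\xi$ is filled by the Stein domain $V$ given by the split union of two Legendrian chains, with rotation numbers $r=(r_1,\dots,r_m)$ satisfying $|r_i|\leq d_i$. Orient the chains so that the intersection form of $V$ is $-A$, where $A$ has diagonal entries $a_i$ and an entry $-1$ for each pair of neighbors in a chain. The first chain contributes
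\[
\sum_{i=1}^{k}d_ix_i^2+x_1^2+x_k^2+\sum_{i=1}^{k-1}(x_i-x_{i+1})^2
\]
to $x^TAx$, and likewise for the second. So $A$ is positive definite and $x^TAx\geq\sum d_ix_i^2$. Now take $x=A^{-1}r$ and put $N=-c_1^2(V)=\sum r_ix_i=x^TAx$. Then
\[
2N\leq\sum 2d_i|x_i|\leq\sum d_i+\sum d_ix_i^2\leq(m-2)+N,
\]
so $N\leq m-2$. Since $\chi(V)=m+1$ and $\sigma(V)=-m$, we obtain $\theta(\xi)=m-2-N\geq0$, a contradiction.
\end{proof}

\end{document}
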